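\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{R}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dists}{\mathcal{P}}
\newcommand{\lam}{\mathcal{P}_{\mathrm{lam}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}

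\title{On the gap between the upper and lower quantum functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper and lower quantum functionals $F^\theta$ and $F_\theta$ of Christandl, Vrana and Zuiddam are tensor monotones indexed by a weighting $\theta$ of the bipartitions of the legs. They agree when only singletons carry weight. Botero, Christandl, Fraser, Leigh and Nieuwboer showed that they differ for every other laminar weighting, using examples in which their ratio is bounded.

We show that the gap is polynomial for every such weighting, and we determine its largest size. For tensors of order $k\ge4$ and local dimension $d$, the supremum of $F^\theta/F_\theta$ is $d^{\lfloor k/2\rfloor-1}$, up to a factor depending only on $k$. The separation comes from an open set of tensors on which all laminar upper functionals are maximal and all lower functionals are $O_k(d)$. We also find the least exponent $\alpha$ with $F^\theta\le F_\theta^{\alpha}$ for every single bipartition, and for every laminar weighting in which each singleton weighs at least as much as all the non-singleton bipartitions together.
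\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Row and column operations turn a matrix of rank $r$ into one with $r$ equal non-zero singular values. The logarithm of the rank is therefore the largest entanglement entropy that local operations can produce. For a tensor $\psi\in V_1\ot\dots\ot V_k$, each bipartition $S|\overline S$ of the legs gives a matrix, called a flattening. Local operations now act on one leg at a time, and need not be able to equalize its singular values.

The quantum functionals of Christandl, Vrana and Zuiddam~\cite{CVZ} extend these two descriptions of rank to a probability distribution $\theta$ on bipartitions. The lower functional $F_\theta$ maximizes the $\theta$-average of the entanglement entropies over local operations. The upper functional $F^\theta\ge F_\theta$ is defined by representation theory when the support of $\theta$ is laminar. If $\theta$ is supported on singletons, the two are equal and belong to Strassen's asymptotic spectrum of tensors~\cite{Str}.

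Botero, Christandl, Fraser, Leigh and Nieuwboer~\cite[Thm.~3.1]{BCFLN} proved that every other laminar $\theta$ admits a tensor with $F_\theta(\psi)<F^\theta(\psi)$. Their examples are embedded four-qubit tensors, so the ratio is bounded. They also prove strict inequality on a dense subset of $(\C^d)^{\ot4}$, through a bound on the entropy across $AB|CD$ in terms of a determinant~\cite[Cor.~3.10 and~3.13]{BCFLN}. That bound is never below $\log_2(d^2-1)$, so the ratio it certifies tends to $1$ as $d$ grows. These results leave open whether $F_\theta$ approximates $F^\theta$ within a constant factor and, if not, how far apart the two can be.

\subsection{Results}

For a bipartition $b=\{S,\overline S\}$ put $s(b)=\min(|S|,|\overline S|)$, and let $s(\theta)=\sum_b\theta_b\,s(b)$. Thus $s(\theta)>1$ exactly when $\theta$ is not singleton-supported. Throughout, $k\ge4$ and $d\ge2$.

\paragraph{The gap is polynomial.} One family of tensors gives a separation for all weightings at once.

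\begin{theorem*}[Theorem~\ref{thm:sep}]
There are a constant $C_k$ and, for every $d$, a non-empty Euclidean-open set of $\psi\in(\C^d)^{\ot k}$ such that
\[
F_\theta(\psi)\le C_kd\quad\text{for all }\theta,\qquad F^\theta(\psi)=d^{s(\theta)}\quad\text{for all laminar }\theta.
\]
\end{theorem*}

It follows that a lower functional that is not singleton-supported is polynomially far from \emph{every} universal spectral point (Corollary~\ref{cor:far}). It was previously known not to be one~\cite[Thm.~3.14]{BCFLN}.

\paragraph{The separation is optimal.} Up to a constant factor, no tensor and no weighting give a larger ratio than the largest one above.

\begin{theorem*}[Theorem~\ref{thm:ratio}]
Over all laminar $\theta$ and all non-zero $\psi\in(\C^d)^{\ot k}$,
\[
C_k^{-1}\,d^{\lfloor k/2\rfloor-1}\ \le\ \sup_{\theta,\psi}\frac{F^\theta(\psi)}{F_\theta(\psi)}\ \le\ 12\,d^{\lfloor k/2\rfloor-1}.
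\]
\end{theorem*}

\paragraph{Exact exponents.} The functionals can also be compared without reference to the dimension. For laminar $\theta$, let $\alpha(\theta)$ be the least $\alpha$ such that $F^\theta(\psi)\le F_\theta(\psi)^\alpha$ for all $k$-tensors $\psi$. We show that $\alpha(\theta)$ is finite and at least $s(\theta)$, and we compute it in two regimes. Write $\theta_i$ for the weight of the singleton $\{i\}$ and $\tau$ for the total weight of the non-singleton bipartitions.

\begin{theorem*}[Corollary~\ref{cor:poly} and Theorem~\ref{thm:lp}]
Let $\theta$ be laminar.
\begin{enumerate}
\item If $\theta$ is concentrated on one bipartition $b$, then $\alpha(\theta)=s(b)$.
\item If $0<\tau\le\min_i\theta_i$, then $\alpha(\theta)$ is the value of the linear program~\eqref{eq:kappa}. For $k=4$ this value is $(1+\tau)/(1-\tau)$.
\end{enumerate}
\end{theorem*}

For the remaining weightings we only bound $\alpha(\theta)$ from both sides. Our separations concern $F_\theta$ itself, and we do not decide whether its regularization under Kronecker powers equals $F^\theta$.

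The separating tensors are very small perturbations of a generic tensor $\xi$ of low rank. The perturbation makes $F^\theta$ maximal. A local operation can amplify it to a visible size only on a set of coordinates where $\xi$ vanishes in suitable bases, and we prove that all such sets are small.

\subsection{Related work}

Vrana and Zuiddam~\cite{VZ} recently proved that $F^\theta$ is a universal spectral point for every laminar $\theta$. We do not use this, but it means that our results measure the distance between entropy maximization and a spectral point. For Strassen's support functionals, a separation between the lower and upper versions is due to B\"urgisser~\cite{Bur}. Dimension counts for zero patterns of generic tensors are a standard tool, used for instance to bound the generic border subrank~\cite{BCDR}. Here we need them for generic tensors of rank $O_k(d)$.

Our upper bounds on the gap use a product inequality that, for three legs, is due to Bri\"et, Christandl, Leigh, Shpilka and Zuiddam~\cite{BCLSZ}. For odd $k$ they also use an argument of Flanders~\cite{Fla} and results of Alman, Li and Pratt~\cite{ALP} and of Sakabe, Do\u{g}an and Walter~\cite{SDW}.

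\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:sep} constructs the separation, and Section~\ref{sec:opt} proves that it is optimal. Section~\ref{sec:lp} computes the exponent when the singleton weights dominate, using a probabilistic lemma proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensors and bipartitions}

Let $V=V_1\ot\dots\ot V_k$, where $V_i=\C^{d_i}$ has its standard inner product, and let $V_S=\bigotimes_{i\in S}V_i$. For a tuple $g$ of linear maps we write $g\psi=(g_1\ot\dots\ot g_k)\psi$. Such tensors are the \emph{restrictions} of $\psi$, and their limits are its \emph{degenerations}. A \emph{universal spectral point} is a non-negative function on $k$-tensors that is monotone under restriction, additive under direct sums, multiplicative under Kronecker products, and equal to $m$ on the unit tensor $\mathsf U_m=\sum_{t=1}^m e_t^{\ot k}$.

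For $b=\{S,\overline S\}$ and $\psi\ne0$, let $\rk_b(\psi)=\rk_S(\psi)$ be the rank of the flattening. Let $H_b(\psi)=H_S(\psi)$ be the von Neumann entropy of the marginal of $\psi/\norm\psi$ on $V_S$. Logarithms are in base $2$, and $H_b\le\log\rk_b$. A set of bipartitions is \emph{laminar} if, for any two of them, a side of one is contained in a side of the other. We write $\dists^k$ for the distributions on bipartitions of $[k]$, and $\lam^k$ for those with laminar support.

\subsection{The two quantum functionals}

For $\theta\in\dists^k$ put $H_\theta=\sum_b\theta_bH_b$ and
\[
E_\theta(\psi)=\sup_{g_i\in\GL(V_i)}H_\theta(g\psi),\qquad F_\theta=2^{E_\theta}.
\]
For $\lambda\vdash n$, let $P^b_\lambda$ be the projector onto the $\lambda$-isotypic component of $V_S^{\ot n}$, acting on the symmetric subspace of $V^{\ot n}$. It does not depend on the side $S$ of $b$, and the projectors of a laminar family commute~\cite{CVZ}. For $\theta\in\lam^k$, call a tuple $(\lambda_b)_{b\in\supp\theta}$ of partitions of $n$ \emph{admissible} for $\psi$ if $\prod_bP^b_{\lambda_b}\psi^{\ot n}\ne0$. Then
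\[
E^\theta(\psi)=\sup\sum_b\theta_bH(\lambda_b/n),\qquad F^\theta=2^{E^\theta},
\]
where the supremum is over all $n$ and all admissible tuples. Admissibility of a given tuple is a Zariski-open condition on $\psi$, and it passes to subtuples.

We use the same formulas for non-negative weights that do not sum to one. Then $E_{\theta'}\le E_{\theta'+\theta''}$. If $\theta'+\theta''$ has laminar support, then also $E^{\theta'+\theta''}\le E^{\theta'}+E^{\theta''}$.

\begin{theorem}[\cite{CVZ}]\label{thm:cvz}
Let $\psi\ne0$.
\begin{enumerate}
\item Every non-zero degeneration $\varphi$ of $\psi$ satisfies $H_\theta(\varphi)\le E_\theta(\psi)$.
\item For laminar $\theta$ we have $E_\theta(\psi)\le E^\theta(\psi)\le\sum_b\theta_b\log\rk_b(\psi)$. The first inequality is an equality for singleton-supported $\theta$.
\item If $\lambda_1,\dots,\lambda_k\vdash n$ are admissible for $\psi$ on the singletons, then some non-zero degeneration of $\psi$ has singleton marginals with spectra $\lambda_1/n,\dots,\lambda_k/n$.
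\end{enumerate}
\end{theorem}

Part (iii) is one direction of the description of the moment polytope, which goes back to Ness and Mumford~\cite{Nes}. We will also apply it after grouping legs.

\begin{theorem}[\cite{CHNVZ}]\label{thm:closed}
For every universal spectral point $F$ and real $r$, the set $\{\psi\in V:F(\psi)\le r\}$ is Zariski-closed.
\end{theorem}

A linear space of $m\times n$ matrices is \emph{semistable} if $n\dim L'\ge m\dim L$ whenever all its members map the subspace $L\subseteq\C^n$ into the subspace $L'\subseteq\C^m$. The next statement combines the Harder--Narasimhan formula for support functionals~\cite[Thm.~1.2]{ALP} with the equality of support and quantum functionals~\cite{SDW}.

\begin{theorem}[\cite{ALP,SDW}]\label{thm:hn}
Consider the space of slices $V_1^*\to V_2$ of a $3$-tensor $\psi$. In suitable bases it is block triangular with semistable diagonal blocks, of sizes $m_u\times n_u$, such that $F^{(\rho,1-\rho,0)}(\psi)=\sum_un_u^\rho m_u^{1-\rho}$ for $0<\rho<1$.
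\end{theorem}

\subsection{Generic matrices}

A property holds \emph{generically} if it holds on a non-empty Zariski-open set. We use the following form of the usual dimension count.

\begin{lemma}\label{lem:avoid}
Let $n\le d$, and let $B\subseteq(\C^{n\times m})^p$ be constructible of codimension greater than $pnd$. For generic $A_1,\dots,A_p\in\C^{d\times m}$, there are no $g_1,\dots,g_p\in\C^{n\times d}$ of rank $n$ with $(g_1A_1,\dots,g_pA_p)\in B$.
\end{lemma}
\begin{proof}
For fixed $g$, the map $A\mapsto gA$ is a linear surjection, so the preimage of $B$ has codimension greater than $pnd$. The tuples $g$ form a variety of dimension $pnd$. Hence the set of pairs $(g,A)$ with $gA\in B$ has smaller dimension than the space of all $A$.
\end{proof}

\section{A polynomial separation}\label{sec:sep}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:sep}
There is a constant $C_k$ such that for every $d$, all $\psi$ in some non-empty Euclidean-open subset of $(\C^d)^{\ot k}$ satisfy $F_\theta(\psi)\le C_kd$ for all $\theta\in\dists^k$ and $F^\theta(\psi)=d^{s(\theta)}$ for all $\theta\in\lam^k$.
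\end{theorem}

In Section~\ref{sec:zeros} we study where a generic tensor of rank $O_k(d)$ can vanish. In Section~\ref{sec:perturb} we perturb it and evaluate both functionals.

\subsection{Zero patterns of generic low-rank tensors}\label{sec:zeros}

A set $W\subseteq[d]^p$ is a \emph{down-set} if it is closed under decreasing coordinates. Given $A_i\in\C^{d\times m}$ and $g_i\in\GL_d$, let $f_{i,j}\in\C^m$ be the $j$-th row of $g_iA_i$. Writing $*$ for the entrywise product, put
\[
U(W)=\operatorname{span}\{f_{1,j_1}*\dots*f_{p,j_p}:\bj\in W\}.
\]
We use the same notation for down-sets indexed by a subset of the legs. The main lemma says that no change of bases makes these products very dependent.

\begin{lemma}\label{lem:products}
Let $c_1=1$ and $c_p=17p\,c_{p-1}$, and let $m\ge c_pd$. For generic $A_1,\dots,A_p\in\C^{d\times m}$, all $g\in\GL_d^p$ and all down-sets $W\subseteq[d]^p$ satisfy
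\[
\dim U(W)\ge\min(|W|,m)/c_p.
\]
\end{lemma}
\begin{proof}
For $p=1$ the rows are linearly independent. Let $p\ge2$. There are finitely many down-sets, so we may fix $W$. By symmetry, assume that the first coordinate is a largest one in at least $|W|/p$ of its elements. For each power of two $a\le d$, define the down-set
\[
W_a=\{(j_2,\dots,j_p):\ (a,j_2,\dots,j_p)\in W,\ \ j_2,\dots,j_p\le2a\}.
\]
At most $a|W_a|$ elements of $W$ have a largest coordinate $j_1\in[a,2a)$. Hence
\begin{equation}\label{eq:mass}
\sum_aa|W_a|\ge|W|/p.
\end{equation}
Put $r_a=\min(|W_a|,m/4)/c_{p-1}$. Apply the induction hypothesis to every set of $\lceil m/4\rceil$ columns of $A_2,\dots,A_p$. It gives, for generic $A$ and all $g$,
\begin{equation}\label{eq:spread}
\dim U(W_a)|_J\ge r_a\qquad\text{whenever }J\subseteq[m]\text{ and }|J|\ge m/4.
\end{equation}

Define a chain of subspaces of $U(W)$ by $N_0=0$ and
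\[
N_j=N_{j-1}+f_{1,j}*U(W_a)\qquad(a/2<j\le a).
\]
Call $j\in(a/2,a]$ \emph{slow} if $\dim N_j\le m/4$ and $\dim N_j-\dim N_{j-1}<r_a$.

We first bound the number of ways to be slow. Treat the rows as free variables. Fix the rows of legs $2,\dots,p$ subject to~\eqref{eq:spread} for this $a$, and fix $f_{1,1},\dots,f_{1,j-1}$. We claim that the vectors $f=f_{1,j}$ that make $j$ slow form a set of dimension at most $m/2$.

For such an $f$, choose $I\subseteq[m]$ with $|I|\le m/4$ such that restriction to $I$ is injective on $N_j$. The subspace
\[
L=\{u\in U(W_a):f*u\in N_{j-1}\}
\]
has codimension less than $r_a$ in $U(W_a)$. Let $J$ be the set of coordinates on which all of $L$ vanishes. Then $\dim U(W_a)|_J<r_a$, so $|J|<m/4$ by~\eqref{eq:spread}. Suppose that $f'$ also makes $j$ slow, admits the same pair $(I,J)$, and agrees with $f$ on $I\cup J$. For $u\in L$, both $f*u$ and $f'*u$ lie in $N_{j-1}+f'*U(W_a)$. They agree on $I$, so they are equal. Thus $f=f'$ outside $J$, and hence everywhere. So the constructible set of vectors admitting a given pair $(I,J)$ projects injectively to $\C^{I\cup J}$. There are finitely many pairs, and the claim follows.

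Slowness of the indices in $(a/2,a]$ depends only on the first $n=\min(2a,d)$ rows of each matrix. Let $B_a\subseteq(\C^{n\times m})^p$ be the constructible set on which~\eqref{eq:spread} holds for this $a$ and more than half of these indices are slow. Fix the set of slow indices, which has at least $a/4$ elements, and apply the claim to them in increasing order. This shows that $B_a$ has codimension at least
\[
\frac a4\cdot\frac m2>2pad\ge pnd.
\]
By Lemma~\ref{lem:avoid}, for generic $A$ and all $g$, each range $(a/2,a]$ contains at least $a/4$ indices that are not slow.

If $\dim U(W)>m/4$, we are done. Otherwise each such index increases the dimension by at least $r_a$, and~\eqref{eq:mass} gives
\[
\dim U(W)\ge\sum_a\frac a4\,r_a\ge\frac{\min(|W|/p,\ m/4)}{4c_{p-1}}\ge\frac{\min(|W|,m)}{c_p}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:thin}
There is $\xi\in(\C^d)^{\ot k}$ of tensor rank $O_k(d)$ with the following property. If $g\in\GL_d^k$ and $g\xi$ vanishes on a down-set $Z\subseteq[d]^k$, then every tensor supported on $Z$ has all flattening ranks $O_k(d)$.
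\end{proposition}
\begin{proof}
Let $m=3kc_{k-1}d$ and $\xi=(A_1\ot\dots\ot A_k)\mathsf U_m$, with generic $A_i\in\C^{d\times m}$. The entry of $g\xi$ at $\bj$ is the sum of the coordinates of $f_{1,j_1}*\dots*f_{k,j_k}$.

For a leg $i$ and a power of two $a\le d$, define a down-set $Z_{i,a}$ on the other legs. It consists of the tuples with entries at most $2a$ that lie in $Z$ when completed by $j_i=a$. If $g\xi$ vanishes on $Z$, then $f_{i,1},\dots,f_{i,a}$ annihilate $U(Z_{i,a})$ under the standard bilinear form. Where $\dim U(Z_{i,a})>2kd$, this condition has codimension greater than $2kad$, and it involves only the first $\min(2a,d)$ rows of each matrix. Lemma~\ref{lem:avoid}, applied to the finitely many choices of $Z$, $i$ and $a$, therefore gives $\dim U(Z_{i,a})\le2kd$. As $2kd<m/c_{k-1}$, Lemma~\ref{lem:products} yields
\[
|Z_{i,a}|\le m.
\]

Partition $Z$ according to the first leg $i$ at which $j_i$ is largest and the power of two $a$ with $a\le j_i<2a$. The part belonging to $(i,a)$ is contained in $[a,2a)\times Z_{i,a}$. Fix a bipartition, and let $S$ be the side not containing $i$. Write the elements of $Z_{i,a}$ as pairs $(x,y)$, with $x$ indexed by $S$ and $y$ by $\overline S\setminus\{i\}$. Put $T=(d/a)^{1/k}$.

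At most $m/T$ values of $x$ occur with more than $T$ values of $y$. For any other $x$, every $y$ that occurs with it has all entries at most $T$, since $Z_{i,a}$ is a down-set. So in the flattening this part is covered by at most $m/T$ rows and at most $aT^{k-1}=d/T$ columns. Summing over all parts, a tensor supported on $Z$ has flattening rank at most
\[
k(m+d)\sum_a(a/d)^{1/k}\le\frac{k(m+d)}{1-2^{-1/k}}.\qedhere
\]
\end{proof}

\subsection{Perturbing a low-rank tensor}\label{sec:perturb}

We record a normal form for local operations. By the singular value decomposition, and up to local unitaries applied afterwards, a tuple $g$ of square matrices acts by
\begin{equation}\label{eq:svd}
(g\psi)_\bj=\sigma(\bj)\,(u\psi)_\bj.
\end{equation}
Here $u$ is a tuple of unitaries, and $\sigma(\bj)=\prod_i\sigma_i(j_i)\ge0$ is non-increasing in every coordinate. The omitted unitaries affect neither norms, ranks nor entropies.

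\begin{proposition}\label{prop:approx}
Let $\xi$ be as in Proposition~\ref{prop:thin} and let $0<\eps<1$. If $\psi$ is close enough to $\xi$, then every tensor $g\psi$ of norm one is within distance $\eps$ of a tensor whose flattening ranks are all $O_k(d)$. The implied constant does not depend on $\eps$.
\end{proposition}
\begin{proof}
Call a down-set $Z$ \emph{thin} if $u\xi$ vanishes on $Z$ for some tuple of unitaries $u$. By compactness, there is $\gamma>0$ with $\norm{(u\xi)|_Z}\ge\gamma$ for all $u$ and all down-sets $Z$ that are not thin. Suppose $\norm{\psi-\xi}<\eps\gamma/2$, and let $\norm{g\psi}=1$, with $g$ as in~\eqref{eq:svd}.

The set $Z=\{\bj:\sigma(\bj)>2/\gamma\}$ is a down-set. If it were not thin, we would have $\norm{(u\psi)|_Z}>\gamma/2$ and hence $\norm{g\psi}>1$. So $Z$ is thin. Now write
\[
g\psi=g\xi+\big(g(\psi-\xi)\big)\big|_Z+\big(g(\psi-\xi)\big)\big|_{[d]^k\setminus Z}.
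\]
The first two terms have flattening ranks $O_k(d)$ by Proposition~\ref{prop:thin}. The third has norm at most $(2/\gamma)\norm{\psi-\xi}<\eps$.
\end{proof}

The upper functionals, in contrast, become maximal after an arbitrarily small generic perturbation. For $k=4$ this is shown in the proof of~\cite[Cor.~3.13]{BCFLN}.

\begin{lemma}\label{lem:generic}
A generic $\psi\in(\C^d)^{\ot k}$ has $F^\theta(\psi)=d^{s(\theta)}$ for all $\theta\in\lam^k$.
\end{lemma}
\begin{proof}
The upper bound is Theorem~\ref{thm:cvz}(ii). For the lower bound we may fix $\supp\theta$, as there are finitely many supports. Choose a side of size $s(b)$ for each $b\in\supp\theta$. Any two chosen sides are nested or disjoint. Hence $[k]$ has a partition into parts of size at most $\lfloor k/2\rfloor$ such that each chosen side lies in one part. Renumber the legs so that the parts are intervals.

Place a unit tensor of rank $d$ on each residue class of $[k]$ modulo $\lfloor k/2\rfloor$. Each class has at least two elements and meets each part at most once. The resulting tensor therefore has a maximally mixed marginal on each part. By the Kempf--Ness theorem~\cite{KN}, it is semistable for the group $G=\prod_Q\SL(V_Q)$, where $Q$ runs over the parts. So $G$ has a non-zero homogeneous invariant polynomial of some degree $n>0$.

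If this polynomial does not vanish at $\psi$, then $\psi^{\ot n}$ has a non-zero $G$-invariant component. For each chosen side $S$, that component is fixed by $\SL(V_S)$. It thus lies in the isotypic component of the rectangular partition with $d^{|S|}$ rows. These partitions form an admissible tuple of value $s(\theta)\log d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The entropies $H_b$ are uniformly continuous near the unit sphere of $(\C^d)^{\ot k}$. So for small enough $\eps$, Proposition~\ref{prop:approx} gives $H_b(g\psi)\le\log d+O_k(1)$ for all $b$, all invertible $g$ and all non-zero $\psi$ near $\xi$. Hence $F_\theta(\psi)\le C_kd$ for all $\theta$. Intersect this neighbourhood with the dense open set of Lemma~\ref{lem:generic}.
\end{proof}

The semicontinuity argument of~\cite[Thm.~3.14]{BCFLN} now gives a quantitative conclusion.

\begin{corollary}\label{cor:far}
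Let $\theta\in\dists^k$, let $F$ be a universal spectral point, and let $d\ge k$ be prime. If $\Lambda^{-1}F_\theta\le F\le\Lambda F_\theta$ on the non-zero tensors in $(\C^d)^{\ot k}$, then $\Lambda^2\ge d^{s(\theta)-1}/C_k$.
\end{corollary}
\begin{proof}
We have $F\le\Lambda C_kd$ on a non-empty Euclidean-open set, and hence on all of $(\C^d)^{\ot k}$ by Theorem~\ref{thm:closed}. Consider the Reed--Solomon tensor $\varphi=\sum_qe_{q(1)}\ot\dots\ot e_{q(k)}$, where $q$ runs over the polynomials of degree less than $\lfloor k/2\rfloor$ over $\mathbb F_d$. For $|S|\le k/2$, the values of $q$ on $S$ are uniformly distributed and the values on $\overline S$ determine $q$. So $H_S(\varphi)=|S|\log d$, and $d^{s(\theta)}\le F_\theta(\varphi)\le\Lambda^2C_kd$.
\end{proof}

\section{Optimality of the separation}\label{sec:opt}

We now show that the largest ratio in Theorem~\ref{thm:sep} is best possible.

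\begin{theorem}\label{thm:ratio}
For all $\theta\in\lam^k$ and all non-zero $\psi\in(\C^d)^{\ot k}$,
\[
F^\theta(\psi)\le12\,d^{\lfloor k/2\rfloor-1}F_\theta(\psi).
\]
For every $d$, there are $\theta$ and $\psi$ with $F^\theta(\psi)\ge C_k^{-1}d^{\lfloor k/2\rfloor-1}F_\theta(\psi)$.
\end{theorem}

Only the most balanced bipartitions need attention. A laminar family contains at most one of them when $k$ is even, and at most two when $k$ is odd.

\subsection{One bipartition}

The product inequality in the next proof extends one from~\cite{BCLSZ}, which treats $|S|=2$.

\begin{lemma}\label{lem:onecut}
For $\psi\ne0$ and $\emptyset\ne S\subsetneq[k]$, some non-zero restriction $\varphi$ of $\psi$ satisfies $H_S(\varphi)\ge\frac1{|S|}\log\rk_S(\psi)$.
\end{lemma}
\begin{proof}
Regard $\psi$ as a multilinear map $\prod_{i\in S}V_i^*\to V_{\overline S}$. Its values span a space of dimension $\rk_S(\psi)$. Let $r_i$ be the largest rank of the linear map $\psi(\cdot,w)$ on $V_i^*$, as the other arguments $w$ vary. Choose an $r_i$-dimensional subspace $L\subseteq V_i^*$ on which one of these maps is injective. For generic $w$ we then have $\psi(L,w)=\psi(V_i^*,w)$. So replacing $V_i^*$ by $L$ preserves the span of the values, and it increases no $r_j$. Doing this for each $i$ in turn gives
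\[
\rk_S(\psi)\le\prod_{i\in S}r_i.
\]
Take $i$ with $r_i$ largest, and contract the other legs of $S$ with a $w$ that attains it. A linear map on leg $i$ then equalizes the $r_i$ non-zero singular values of the flattening, so that $H_S=\log r_i$.
\end{proof}

\begin{corollary}\label{cor:poly}
For $\theta\in\lam^k$,
\[
s(\theta)\le\alpha(\theta)\le1+\sum_{b\in\supp\theta,\ s(b)\ge2}s(b).
\]
If $\theta$ is concentrated on $b$, then $\alpha(\theta)=s(b)$.
\end{corollary}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:sep} as $d\to\infty$. By Lemma~\ref{lem:onecut}, every $b$ satisfies $\theta_b\log\rk_b(\psi)\le s(b)E_\theta(\psi)$. With Theorem~\ref{thm:cvz}(ii), this proves the last statement. In general, split $\theta$ into its singleton part and its individual non-singleton weights. The singleton part contributes at most $E_\theta(\psi)$, again by Theorem~\ref{thm:cvz}(ii).
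\end{proof}

\subsection{Two bipartitions}

\begin{lemma}\label{lem:twocuts}
Let $k=2s+1$, let $S,T\subseteq[k]$ be disjoint sets of size $s$, and let $\theta$ give them weights $\rho$ and $1-\rho$, with $0<\rho<1$. Then $F^\theta(\psi)\le12d^{s-1}F_\theta(\psi)$ for all non-zero $\psi\in(\C^d)^{\ot k}$.
\end{lemma}
\begin{proof}
Let $o$ be the remaining leg, and apply Theorem~\ref{thm:hn} to $\psi\in V_S\ot V_T\ot V_o$. Then $F^\theta(\psi)=\sum_un_u^\rho m_u^{1-\rho}$. Blocks with $n_um_u=0$ contribute nothing.

We first recall Flanders' argument~\cite{Fla}. Take a semistable space of $m\times n$ matrices and an integer $q\ge m/n$. Among the concatenations $[X_1|\cdots|X_q]$ of its members, let $Y$ have the largest rank $r$. Every concatenation $Y'$ maps $\ker Y$ into $\im Y$, since otherwise $Y+tY'$ would have larger rank for small $t\ne0$. Let $L\subseteq\C^n$ be spanned by the $q$ components of the vectors in $\ker Y$. Then $\dim L\ge n-r/q$, and every member of the space maps $L$ into $\im Y$. Semistability gives
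\[
r\ge\frac mn\Big(n-\frac rq\Big)\ge m-r,
\]
so $r\ge m/2$.

Now list the blocks with $m_u\ge n_u>0$ in order of increasing $m_u/n_u$. Put $q_u=\lceil m_u/n_u\rceil$ and $M_u=m_1+\dots+m_u$. Apply a generic linear map $V_o\to\C^{q_u}$. The flattening across $T$ becomes a concatenation of $q_u$ generic slices. By block triangularity and the previous paragraph, its rank is at least $M_u/2$. Lemma~\ref{lem:onecut} gives a further restriction with $H_T\ge\frac1s\log(M_u/2)$. By subadditivity of entropy, it also has $H_S\ge H_T-\log q_u$. Therefore
\[
F_\theta(\psi)\ge(M_u/2)^{1/s}q_u^{-\rho}.
\]
We have $q_u\le2m_u/n_u$ and $s\ge2$, so the listed blocks contribute at most
\[
\sum_u2m_uq_u^{-\rho}\le2^{3/2}F_\theta(\psi)\sum_um_uM_u^{-1/s}
\le2^{3/2}F_\theta(\psi)\int_0^{d^s}x^{-1/s}\,dx\le6d^{s-1}F_\theta(\psi).
\]
Semistability is preserved by transposition. Exchanging $S$ and $T$ thus gives the same bound for the other blocks.
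\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $s=\lfloor k/2\rfloor$. Let $\theta'$ be the part of $\theta$ on bipartitions with $s(b)=s$, and let $t$ be its total weight. The sides of size $s$ of distinct such bipartitions are disjoint. So $\theta'$ is supported on at most one bipartition, or on two as in Lemma~\ref{lem:twocuts}. In both cases
\[
E^{\theta'}(\psi)\le E_{\theta'}(\psi)+t\log(12d^{s-1}).
\]
For one bipartition, this follows from Lemma~\ref{lem:onecut} and $\rk_b\le d^{s-1}\rk_b^{1/s}$. All other flattening ranks are at most $d^{s-1}$, so $E^{\theta-\theta'}(\psi)\le(1-t)\log d^{s-1}$. Adding the two bounds and using $E_{\theta'}\le E_\theta$ proves the first statement. The second is Theorem~\ref{thm:sep} with $\theta$ concentrated on a bipartition with $s(b)=s$.
\end{proof}

\section{The exponent for dominant singleton weights}\label{sec:lp}

Suppose that $\theta\in\lam^k$ gives positive weight to every singleton. Its support is then the edge set of a tree with leaves $[k]$, where each edge stands for the bipartition of the leaves obtained by deleting it. Let $\mathcal C$ be the cone of non-negative vectors $h=(h_b)_{b\in\supp\theta}$ such that, at each internal vertex, the value on any one edge is at most the sum of the values on the others. Define
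\begin{equation}\label{eq:kappa}
\kappa(\theta)=\max\big\{\theta\cdot h:\ h,h'\in\mathcal C,\ \ h_i=h'_i\text{ for all }i\in[k],\ \ \theta\cdot h'=1\big\},
\end{equation}
where $h_i$ is the value on the singleton $\{i\}$. The feasible set is bounded, because $h\in\mathcal C$ implies $h_b\le\sum_{i\in S}h_i$ for each side $S$ of $b$.

\begin{theorem}\label{thm:lp}
If all singleton weights are positive, then $\alpha(\theta)\le\kappa(\theta)$. If $0<\tau\le\min_i\theta_i$, then $\alpha(\theta)=\kappa(\theta)$. For $k=4$ we have $\kappa(\theta)=(1+\tau)/(1-\tau)$.
\end{theorem}

In this range, then, the best exponent is the one that follows from the singleton theorem and subadditivity of entropy alone. To attain it, we replace the single perturbation of Section~\ref{sec:sep} by a sequence of ever smaller ones.

\subsection{Perturbing in layers}

Fix $\chi\in V=\C^{d_1}\ot\dots\ot\C^{d_k}$ of norm one, with maximally mixed singleton marginals. Put $D=\prod_id_i$, assume $D\ge2$, and let $\ell=\log(2D)$. Let $X_K$ be the closure of the set of sums $\sum_{t=1}^Kg_t\chi$, where the $g_t$ are tuples of square matrices. The $X_K$ form an increasing sequence of irreducible varieties, and $\rk_b\le K\rk_b(\chi)$ on $X_K$.

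A \emph{format} is a tuple $\ba$ of integers $1\le a_i\le d_i$. Put
\[
\mu(\ba)=\prod_i\frac{a_i}{d_i},\qquad K(\ba)=\Big\lceil\frac{B_k\ell}{\mu(\ba)}\Big\rceil,\qquad
\nu_\ba(\psi)=\min\norm{(\Pi_1\ot\dots\ot\Pi_k)\psi}.
\]
Here $B_k$ is a large constant depending only on $k$, and the minimum is over orthogonal projectors $\Pi_i$ of rank $a_i$. The function $\nu_\ba$ is continuous. Its zero set is Zariski-closed, because Grassmannians are projective. Call $\ba$ \emph{good} if $K(\ba)\le D/d_i^2$ for all $i$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:nobox}
If $B_k$ is large enough and $\ba$ is good, then $\nu_\ba$ does not vanish identically on $X_{K(\ba)}$.
\end{lemma}

\begin{proposition}\label{prop:layers}
If $\tau\le\min_i\theta_i$, then all $\psi$ in some non-empty Euclidean-open subset of $V$ satisfy
\[
E_\theta(\psi)\le\sum_b\theta_b\log\rk_b(\chi)+O_k(\log\ell).
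\]
\end{proposition}
\begin{proof}
Let $\eps>0$. For a good format $\ba$, the set
\[
\Omega_\ba=\{\psi:\operatorname{dist}(\psi,X_{K(\ba)})<\eps\,\nu_\ba(\psi)\}
\]
is open. By Lemma~\ref{lem:nobox} and irreducibility, it contains a Euclidean-dense subset of $X_{K(\ba)}$. List the good formats in order of increasing $K(\ba)$. An open set that meets one of these varieties also meets the next one, and hence meets that dense subset of it. By induction, the sets $\Omega_\ba$ have non-empty intersection.

Let $\psi\ne0$ lie in this intersection, and let $\varphi=g\psi$ have norm one, with $g$ as in~\eqref{eq:svd}. For each format $\ba$ consisting of powers of two, let $\varphi_\ba$ be the block of $\varphi$ on the indices $a_i\le j_i<2a_i$. There are at most $\ell^k$ blocks. We claim that each $\varphi_\ba$ is within distance $\eps$ of a tensor with
\begin{equation}\label{eq:blockrank}
\rk_b\le K(\ba)\rk_b(\chi)\qquad\text{for all }b.
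\end{equation}

If $\ba$ is good, choose $\xi\in X_{K(\ba)}$ with $\norm{\psi-\xi}<\eps\nu_\ba(\psi)$. On the indices $\bj\le\ba$ we have $\sigma(\bj)\ge\sigma(\ba)$, so $\sigma(\ba)\nu_\ba(\psi)\le1$. On the block we have $\sigma(\bj)\le\sigma(\ba)$. Hence $\varphi_\ba$ is within $\eps$ of the same block of $g\xi$, which satisfies~\eqref{eq:blockrank}.

If $\ba$ is not good, then $K(\ba)>D/d_i^2$ for some $i$. Let $S$ be the side of $b$ not containing $i$. Since $d_i=\rk_{\{i\}}(\chi)\le\rk_S(\chi)\dim V_{\overline S\setminus\{i\}}$, we get $\dim V_S\le\rk_S(\chi)D/d_i^2$. So every tensor in $V$ satisfies~\eqref{eq:blockrank}. This proves the claim.

Put $p_\ba=\norm{\varphi_\ba}^2$. Pinching the marginal of $\varphi$ on $V_S$ with respect to the blocks gives the mixture of the marginals of the $\varphi_\ba$, with weights $p_\ba$. Pinching does not decrease entropy. The entropy of a mixture exceeds the average entropy by at most the entropy of the weights. Hence
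\[
H_b(\varphi)\le k\log\ell+\sum_\ba p_\ba H_b(\varphi_\ba).
\]
For singletons we use $H_{\{i\}}(\varphi_\ba)\le\log a_i$. For the other bipartitions we use the claim. The function $x\mapsto\norm x^2H_b(x)$, extended by zero at the origin, is uniformly continuous on bounded sets. So if $\eps$ is small enough in terms of $d_1,\dots,d_k$, then
\[
\sum_\ba p_\ba H_b(\varphi_\ba)\le1+\sum_\ba p_\ba\log\big(K(\ba)\rk_b(\chi)\big).
\]
Finally, $\log K(\ba)=\sum_i\log(d_i/a_i)+O_k(\log\ell)$. Combining these estimates gives
\[
H_\theta(\varphi)\le\sum_b\theta_b\log\rk_b(\chi)+\sum_\ba p_\ba\sum_i(\tau-\theta_i)\log\frac{d_i}{a_i}+O_k(\log\ell).
\]
The middle term is not positive, since $\tau\le\min_i\theta_i$.
\end{proof}

\subsection{Evaluating the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Take an admissible tuple $(\lambda_b)$ for $\psi$ and put $h_b=H(\lambda_b/n)$. At an internal vertex of the tree, group the legs by branches. By Theorem~\ref{thm:cvz}(iii), the values of $h$ around this vertex are the marginal entropies of one tensor. Subadditivity of entropy gives $h\in\mathcal C$. The same theorem, without grouping, gives a degeneration $\varphi$ of $\psi$ with $H_{\{i\}}(\varphi)=h_i$ for all $i$. Its entropy vector $h'$ also lies in $\mathcal C$. Hence
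\[
\theta\cdot h\le\kappa(\theta)\,\theta\cdot h'\le\kappa(\theta)E_\theta(\psi),
\]
which proves $\alpha(\theta)\le\kappa(\theta)$.

For the converse, the pairs $h,h'\in\mathcal C$ that agree on singletons form a rational polyhedral cone. The ratio $\theta\cdot h/\theta\cdot h'$ is maximized on an extreme ray. We may thus choose a maximizing pair with even integer entries.

Place $h_b$ strands on each edge $b$. At an internal vertex the number of strands is even, and no edge carries more than half of them. They can therefore be paired so that paired strands lie on different edges. This decomposes $h$ into leaf-to-leaf paths. For $N\ge2$, join the two ends of each path by a maximally entangled pair of dimension $N$. The resulting tensor $\Gamma_N(h)$ has local dimensions $N^{h_i}$, maximally mixed singleton marginals, and
\[
H_b(\Gamma_N(h))=\log\rk_b(\Gamma_N(h))=h_b\log N.
\]
Define $\Gamma_N(h')$ in the same way. Both tensors lie in the same space $V$.

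By Theorem~\ref{thm:cvz}(ii), some tuple admissible for $\Gamma_N(h)$ has value at least $(\theta\cdot h)\log N-1$. This tuple is admissible for a generic element of $V$. Apply Proposition~\ref{prop:layers} to the normalization $\chi$ of $\Gamma_N(h')$, and take a generic $\psi_N$ in the resulting open set. As $N\to\infty$,
\[
E^\theta(\psi_N)\ge(\theta\cdot h)\log N-1,\qquad E_\theta(\psi_N)\le(\theta\cdot h')\log N+O(\log\log N).
\]
Hence $\alpha(\theta)\ge\kappa(\theta)$.

Finally let $k=4$. If $\tau=0$, then $\kappa(\theta)=1$. Otherwise there is exactly one non-singleton bipartition $b$ in the support. Each of its sides $\{i,j\}$ gives $h_b\le h_i+h_j$ and $h'_b\ge|h_i-h_j|$. So $h_b-h'_b\le2\min_ih_i$, while $\theta\cdot h'\ge(1-\tau)\min_ih_i$. It follows that
\[
\kappa(\theta)\le1+\frac{2\tau}{1-\tau}=\frac{1+\tau}{1-\tau}.
\]
This ratio is attained by $h_i=h_i'=1$, $h_b=2$ and $h'_b=0$.
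\end{proof}

\appendix

\section{Sums of random local images}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nobox}]
Write $K=K(\ba)$ and $\mu=\mu(\ba)$, and order the legs so that $a_1d_1\le\dots\le a_kd_k$. Let $u_{t,j}$, for $t\le K$ and $j<k$, be independent Haar-random unitaries. Put $\chi_t=(u_{t,1}\ot\dots\ot u_{t,k-1}\ot I)\chi$. For orthogonal projectors $\Pi_i$ of rank $a_i$, define $w_0=K$ and
\[
w_j=\sum_{t=1}^K\norm{(\Pi_1\ot\dots\ot\Pi_j\ot I)\chi_t}^2\qquad(1\le j<k).
\]

\emph{A tail bound.} Fix the projectors and condition on the unitaries of the legs before $j$. Then $w_j=\sum_t\tr(\omega_tQ_t)$, where the $Q_t$ are independent uniformly random projectors of rank $a_j$. The operators $\omega_t$ satisfy $\sum_t\tr\omega_t=w_{j-1}$. They also satisfy $0\le\omega_t\le I/d_j$, because projecting other legs can only decrease the unnormalized marginal on leg $j$.

Let $G$ be an $a_j\times d_j$ matrix of independent complex Gaussians of variance $1/d_j$, and let $Q$ project onto $\im G^*$. By unitary invariance, $Q$ is uniformly distributed and $\E[G^*G\mid Q]=Q$. For $0\le\omega\le I/d_j$, Jensen's inequality gives
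\[
\E\,e^{-d_j^2\tr(\omega Q)}\le\E\,e^{-d_j^2\tr(\omega G^*G)}=\det(I+d_j\omega)^{-a_j}\le2^{-a_jd_j\tr\omega}.
\]
Since $\ln2-\frac12>\frac16$, Markov's inequality yields the conditional bound
\begin{equation}\label{eq:tail}
\Pr\Big[w_j\le\frac{a_j}{2d_j}\,w_{j-1}\Big]\le e^{-a_jd_jw_{j-1}/6}.
\end{equation}

\emph{All projectors at once.} For each $j<k$, fix a net of the projectors of rank $a_j$, with accuracy $\mu/(k2^k)$ in operator norm. We have $\mu\ge1/D$, so the volume bound for isometries $\C^{a_j}\to\C^{d_j}$ provides a net of size $\exp(O_k(a_jd_j\ell))$. By our ordering, the number of tuples of net points on the first $j$ legs is also $\exp(O_k(a_jd_j\ell))$.

Recall that $K\mu\ge B_k\ell$. If $B_k$ is large enough, we can apply~\eqref{eq:tail} and a union bound for $j=1,\dots,k-1$ in turn. With probability at least $1/2$, all tuples of net points satisfy $w_j\ge2^{-j}K\prod_{i\le j}(a_i/d_i)$ for every $j<k$. Moving to the nearest net points changes $w_{k-1}$ by at most $2^{-k}K\mu$. On this event, therefore,
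\begin{equation}\label{eq:uniform}
w_{k-1}\ge2^{-k}K\mu\qquad\text{for all }\Pi_1,\dots,\Pi_{k-1}.
\end{equation}

\emph{From norm to rank.} Let $\rho_t$ be the marginal of $\chi_t$ on the first $k-1$ legs, and let $\rho=\sum_t\rho_t$. The $\rho_t$ are independent, with operator norm $1/d_k$ and mean $(d_k/D)I$. For independent positive semidefinite $n\times n$ matrices $Y_t$ of norm at most $L$, the matrix Chernoff bound~\cite[Thm.~5.1.1]{Tro} gives
\[
\E\Big\lVert\sum_tY_t\Big\rVert\le2\Big\lVert\sum_t\E Y_t\Big\rVert+L\ln n.
\]
As $K\le D/d_k^2$, we get $\E\norm\rho\le2\ell/d_k$. Thus $\norm\rho\le8\ell/d_k$ with probability at least $3/4$. Fix unitaries for which both this and~\eqref{eq:uniform} hold. For every $\Pi=\Pi_1\ot\dots\ot\Pi_{k-1}$,
\[
\operatorname{rank}(\Pi\rho\Pi)\ge\frac{w_{k-1}}{\norm\rho}\ge\frac{B_kd_k}{2^{k+3}}>kd_k,
\]
provided $B_k>k2^{k+3}$.

\emph{The last leg.} For $A_1,\dots,A_K\in\C^{d_k\times d_k}$, put $\xi=\sum_t(I\ot A_t)\chi_t\in X_K$. For fixed projectors, the linear map $(A_t)_t\mapsto(\Pi\ot\Pi_k)\xi$ has image $\im(\Pi\rho\Pi)\ot\im\Pi_k$. Its kernel therefore has codimension greater than $ka_kd_k$. The kernels of $\Pi_1,\dots,\Pi_k$ range over a product of Grassmannians of dimension at most $\sum_ia_id_i\le ka_kd_k$. By the dimension count in the proof of Lemma~\ref{lem:avoid}, generic $A_t$ give $(\Pi\ot\Pi_k)\xi\ne0$ for all choices of projectors. Hence $\nu_\ba(\xi)>0$.
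\end{proof}

\end{document}
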